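\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ghat}{\widehat{\g}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\ol}{\overline}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\demo}{\noindent {\it \small Proof:}\quad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\title{Langlands duality for the spaces of states of folded spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frenkel, Hernandez and Reshetikhin attached a folded quantum integrable model to each non-simply laced simple Lie algebra $\g$. They conjectured that its spaces of states are, as graded spaces, representations of the Langlands dual algebra $U_q({}^L\ghat)$. We prove this in all types for simple modules with generic invariant Drinfeld polynomials, and for homogeneous chains of $\sigma$-fundamental modules, when $0<q<1$ or $q$ is transcendental. We identify the dual representation and show that the spectrum is simple. The main tool is a twining formula for Kirillov--Reshetikhin modules.
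\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\g$ be a non-simply laced simple Lie algebra, realized as the fixed subalgebra of a diagram automorphism $\sigma$ of a simply-laced Lie algebra $\g'$. By identifying the Bethe roots along the orbits of $\sigma$ in the XXZ-type model of $U_q(\widehat{\g'})$, one obtains the {\em folded Bethe Ansatz equations}. They are the equations of neither the untwisted nor the twisted XXZ-type models. They appeared in the study of discrete Miura opers \cite{MV}, of quiver gauge theories \cite{CK} and of $q$-opers \cite{FKSZ}.

A model for these equations was proposed by Frenkel, Hernandez and Reshetikhin \cite{FHR}. Take a simple $U_q(\widehat{\g'})$-module $W$ with $\sigma$-invariant Drinfeld polynomials, and a $\sigma$-invariant twist $u$. Let $W(u)\subset W$ be the subspace on which each Hamiltonian agrees with its image under $\sigma$. The main conjecture of \cite{FHR} describes $W(u)$ by a representation of $U_q({}^L\ghat)$, where ${}^L\ghat$ is the Langlands dual of $\ghat$. This algebra has no evident action on $W$. For instance, for $\g=C_\ell$ one starts from $A_{2\ell-1}^{(1)}$ and arrives at $D_{\ell+1}^{(2)}$.

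The paper \cite{FHR} contains a number of examples, partial results for the smallest modules $W$ (called $\sigma$-fundamental), and a theorem in the Gaudin limit. To our knowledge, the conjecture has remained open even for general $\sigma$-fundamental modules.

In this paper we prove the conjecture for tensor products of any number of $\sigma$-fundamental modules, when the spectral parameters are generic or all equal. This covers the generic simple module of each invariant highest weight. The result is sharper than the conjecture: the whole of $W(u)$ has the character of an explicit dual representation, and the spectrum is simple. For tensor products of Kirillov--Reshetikhin (KR) modules, with arbitrary spectral parameters, we prove that $W(u)$ contains a stable subspace with the character of the corresponding dual tensor product. We do not prove the conjecture for all simple modules (see Section \ref{comments}).

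The dual representation is found from a twining $q$-character, which we recognize by its unique dominant monomial, as in the work of Frenkel and Hernandez \cite{FH1}. They construct a character with an idempotent coefficient $\alpha$, equal to $1$ in one specialization and to $0$ in the other, and they recognize the specializations in this way. Here a similar character comes from the action of $\sigma$ on $W$, and $\alpha$ is a multiple of the class of the regular representation. We obtain an analogue of Jantzen's twining formula \cite{J} for KR modules. A related construction for crystals is due to Naito and Sagaki \cite{NS}.

To pass from characters to spectra, we show that $\sigma$ {\em permutes} an eigenbasis of $W$. We deduce simplicity of the spectrum from cyclicity and a Hermitian form, as in \cite{FFR,MTV}. Cyclicity comes from the theorem of McGerty and Nevins \cite{MN} on quiver varieties. The view of the Hamiltonians as deformations of tautological classes is that of \cite{AO,PSZ}.

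\medskip

In Section \ref{model} we define the folded model and state the main result (Theorem \ref{main}). Section \ref{inter} is devoted to interpolating characters and the twining formula (Theorem \ref{twining}). In Section \ref{spectra} we study the spectra and complete the proof.

\section{The folded model}\label{model}

\subsection{Notation} The algebras involved are
$$\begin{array}{c|cccc}
\g & B_\ell & C_\ell & F_4 & G_2\\ \hline
\g' & D_{\ell+1} & A_{2\ell-1} & E_6 & D_4\\
{}^L\ghat & A_{2\ell-1}^{(2)} & D_{\ell+1}^{(2)} & E_6^{(2)} & D_4^{(3)}
\end{array}$$
Let $d\in\{2,3\}$ be the order of $\sigma$, let $I'$ be the set of nodes of $\g'$, and let $I$ be the set of orbits. An orbit $i$ consists of $n_i\in\{1,d\}$ pairwise non-adjacent nodes. Let $P$ be the weight lattice of $\g'$. We identify $P^\sigma$ with the weight lattice of ${}^L\g$, the fundamental weights being the $\sum_{j\in i}\omega_j$. Let $T=\operatorname{Hom}(P,\CC^\times)$, and write $u^\lambda$ for $u(\lambda)$. Since $\sigma$ permutes a basis of $P$, the fixed subgroup $T^\sigma$ is a torus.

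Throughout, $0<q<1$ or $q\in\CC$ is transcendental. We fix a logarithm of $q$, real in the first case. The algebra $U=U_q(\widehat{\g'})$ has generators $e_j,f_j,k_j^{\pm1}$, $j\in I'\cup\{0\}$, and the coproduct
$$\Delta(k_j)=k_j\otimes k_j,\quad \Delta(e_j)=e_j\otimes1+k_j\otimes e_j,\quad \Delta(f_j)=f_j\otimes k_j^{-1}+1\otimes f_j.$$
We extend $\sigma$ to a Hopf automorphism of $U$ fixing the node $0$. It acts on the Drinfeld generators $x^\pm_{j,r},h_{j,r}$ by permuting the indices $j$. Modules are finite-dimensional and of type $1$. For $a\in\CC^\times$, the module $V(a)$ is obtained from $V$ by $e_0\mapsto ae_0$, $f_0\mapsto a^{-1}f_0$. The pull-back of $V$ by $\sigma^{-1}$ is denoted by $V^\sigma$.

Let $V_j$, $j\in I'$, be the fundamental module in the normalization of Kashiwara \cite{K}, so that $V_j^\sigma\simeq V_{\sigma(j)}$. The KR module $V_{j,s}$ is the simple subquotient of highest weight $s\omega_j$ of
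\begin{equation}\label{fusion}
V_j(q^{1-s})\otimes V_j(q^{3-s})\otimes\cdots\otimes V_j(q^{s-1}).
\end{equation}
For $i\in I$ put $W_{i,s}=\bigotimes_{j\in i}V_{j,s}$. This module is simple (Lemma \ref{simple}), and the $W_{i,1}(a)$ are the {\em $\sigma$-fundamental modules}. Let $L_{i,s}$ be a KR module of $U_q({}^L\ghat)$ of highest weight $s\sum_{j\in i}\omega_j$.

A {\em $\sigma$-module} is a $U$-module with an operator $\hs$ such that $\hs^d=1$ and $\hs x=\sigma(x)\hs$ for $x\in U$. A simple module with $\sigma$-invariant Drinfeld polynomials has a unique such structure fixing the highest weight vector. On a tensor product of $\sigma$-modules we use the tensor product of the operators $\hs$.

\subsection{Hamiltonians} Let $\mathcal R$ be the universal $R$-matrix, with the conventions of \cite{FR}. For $u\in T$, the transfer-matrices on a module $W$ are
$$t_V(z,u)=\Tr_V\big((u\otimes1)\mathcal R_{V(z),W}\big)\in\operatorname{End}(W)[[z]].$$
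The map $[V]\mapsto t_V(z,u)$ is a ring morphism. The coefficients of the $t_V(z,u)$ preserve the weight spaces $W_\gamma$ and generate a commutative algebra $\B(u)$ \cite{FR,FH2}.

Let $W$ be a $\sigma$-module and $u\in T^\sigma$. As $(\sigma\otimes\sigma)(\mathcal R)=\mathcal R$, we have
\begin{equation}\label{equiv}
\hs\, t_V(z,u)\,\hs^{-1}=t_{V^\sigma}(z,u).
\end{equation}
Set
$$W(u)=\{w\in W\mid t_V(z,u)w=t_{V^\sigma}(z,u)w\text{ for all }V\}.$$
This subspace is graded by weights and stable under $\B(u)$. In our notation, \cite[Conjecture 5.15]{FHR} is as follows.

\begin{conj}\label{conj}
Let $W$ be a simple module with $\sigma$-invariant Drinfeld polynomials. For generic $u\in T^\sigma$ there is a subspace $\ol W(u)\subset W(u)$, stable under the Hamiltonians, such that

(i) $\ol W(u)$ is isomorphic, as a space graded by the weights of ${}^L\g$, to a $U_q({}^L\ghat)$-module;

(ii) each joint eigenvalue occurring in $W(u)$ occurs in $\ol W(u)$.
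\end{conj}

The Hamiltonians of \cite{FHR} also include the $Q$-operators. This makes no difference in the cases where we prove the conjecture (Remark \ref{Q}).

\subsection{Main theorem} Fix $i_1,\dots,i_N\in I$ and $s_1,\dots,s_N\geq1$. For $\mathbf a\in(\CC^\times)^N$ consider
\begin{equation}\label{chain}
W=W_{i_1,s_1}(a_1)\otimes\cdots\otimes W_{i_N,s_N}(a_N),\qquad
M=L_{i_1,s_1}\otimes\cdots\otimes L_{i_N,s_N}.
\end{equation}

\begin{thm}\label{main}
(1) For all $\mathbf a$ and all $u\in T^\sigma$, the space $W(u)$ contains a $\B(u)$-stable subspace with the character of $M$.

(2) Suppose that $s_1=\cdots=s_N=1$. There is a Zariski open set $\Omega\subset(\CC^\times)^N$ such that, for $\mathbf a\in\Omega$, the module $W$ is simple and the following holds for generic $u\in T^\sigma$. The algebra $\B(u)$ has simple spectrum on $W$, and
$$\dim W(u)_\gamma=\dim M_\gamma\quad(\gamma\in P^\sigma),\qquad W(u)_\gamma=0\quad(\gamma\notin P^\sigma).$$
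In particular, Conjecture \ref{conj} holds for $W$ with $\ol W(u)=W(u)$. The set $\Omega$ contains $(1,\dots,1)$. For $0<q<1$ it contains every $\mathbf a$ with $|a_1|=\cdots=|a_N|=1$.
\end{thm}

Simple spectrum means that $W$ is a direct sum of eigenlines with distinct joint eigenvalues. Every $\sigma$-invariant tuple of Drinfeld polynomials is a product of tuples of $\sigma$-fundamental modules. So, for each highest weight, part (2) applies to a dense open subset of the modules in Conjecture \ref{conj}.

\section{Interpolating characters}\label{inter}

\subsection{Reminder on $q$-characters} A module $V$ is the direct sum of the joint generalized eigenspaces $V_m$ of the $k_j$ and the $h_{j,r}$. They are indexed by monomials $m$ in variables $Y_{j,b}^{\pm1}$, $j\in I'$, $b\in\CC^\times$. The $q$-character $\chi_q(V)=\sum_m\dim(V_m)m$ defines an injective ring morphism on the Grothendieck ring \cite{FR}. Set
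$$A_{j,b}=Y_{j,bq^{-1}}Y_{j,bq}\prod_{l\sim j}Y_{l,b}^{-1},$$
where $\sim$ denotes adjacency.

A monomial is {\em dominant} if it has no negative exponent. The highest monomial of a simple module is dominant. Hence a module whose $q$-character has only one dominant monomial, counted with multiplicity, is simple.

A monomial $m\neq1$ in the $Y_{j,bq^r}^{\pm1}$, $r\in\ZZ$, is {\em right-negative} if the variables occurring in it with the largest $r$ all have negative exponents \cite{FM}. Such monomials are not dominant, they are closed under products, and they include the $A_{j,bq^r}^{-1}$.

\begin{thm}\label{KR}\cite{N2,H1}
Let $m=Y_{j,b}Y_{j,bq^2}\cdots Y_{j,bq^{2s-2}}$ be the highest monomial of a KR module. Every other monomial of its $q$-character is the product of $mA_{j,bq^{2s-1}}^{-1}$ and of some $A_{l,bq^r}^{-1}$, $r\in\ZZ$. Moreover, $V_{j,s+1}\otimes V_{j,s-1}$ is simple.
\end{thm}

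\begin{lem}\label{simple}
Fix $s$ and $b$. A tensor product of KR modules with highest monomials of the form $Y_{j,c}Y_{j,cq^2}\cdots Y_{j,cq^{2s-2}}$, $c\in\{b,bq\}$, is simple. All its monomials other than the highest one are right-negative.
\end{lem}

\demo The highest monomial $m$ only involves parameters $bq^r$ with $r\leq2s-1$. So the monomials $mA_{j,cq^{2s-1}}^{-1}$ are right-negative, and we apply Theorem \ref{KR}. \qed

\medskip

For $U_q({}^L\ghat)$ we use the twisted $q$-character $\chi_q^L$ of \cite{H2}. Let $\epsilon=e^{2\pi\sqrt{-1}/d}$. We only need the variables $Z_{i,c^{n_i}}$ with $i\in I$ and $c\in\epsilon^\ZZ q^\ZZ$. The variable $Z_{i,c^{n_i}}$ has weight $\sum_{j\in i}\omega_j$. The root monomials are
$$B_{i,c^{n_i}}=Z_{i,(cq^{-1})^{n_i}}Z_{i,(cq)^{n_i}}\prod_{k\sim i,\ n_k\geq n_i}Z_{k,c^{n_k}}^{-1}\prod_{k\sim i,\ n_k<n_i}\ \prod_{p=0}^{d-1}Z_{k,\epsilon^pc}^{-1}.$$
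We normalize $L_{i,s}$ to have the highest monomial $m^L=\prod_{p=0}^{s-1}Z_{i,q^{2pn_i}}$.

\begin{thm}\label{twKR}\cite{H2}
For each $k\in I$, the character $\chi_q^L(L_{i,s})$ is a polynomial in the $Z_{k,c^{n_k}}(1+B_{k,(cq)^{n_k}}^{-1})$ and the $Z_{l,c^{n_l}}^{\pm1}$, $l\neq k$. Each of its monomials other than $m^L$ is the product of $m^LB_{i,q^{(2s-1)n_i}}^{-1}$ and of inverses of root monomials.
\end{thm}

\subsection{The interpolating ring} The representation ring of the cyclic group of order $d$ is $\ZZ[t]/(t^d-1)$, where $t$ is the character sending the generator to $\epsilon$. Over $\mathbb Q$ it contains the idempotent
$$\alpha=(1+t+\cdots+t^{d-1})/d,$$
which equals $1$ at $t=1$ and $0$ at $t=\epsilon$. For a monomial $m$, let $\ol m$ be obtained by replacing each $Y_{j,b}$ by $Y_{i,b}$, where $i$ is the orbit of $j$. In a $\sigma$-module we have $\hs W_m=W_{\sigma(m)}$.

\begin{defi} The interpolating character of a $\sigma$-module $W$ is
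$$\chi_{q,t}(W)=\sum_{O}\Big[\bigoplus_{m\in O}W_m\Big]\,\ol{m_O}.$$
Here $O$ runs over the $\sigma$-orbits of monomials, $m_O\in O$, and the bracket is the class of a representation of the cyclic group.
\end{defi}

At $t=1$ we recover the folded $q$-character of \cite{FHR}. A free orbit contributes a multiple of $\alpha$. So at $t=\epsilon$ we get the {\em twining $q$-character}
$$\chi_q^{\rm tw}(W)=\sum_{\sigma(m)=m}\Tr(\hs|W_m)\,\ol m.$$
It is a Laurent polynomial in the $X_{i,b}=Y_{i,b}^{n_i}$. The image of $\prod_{j\in i}A_{j,b}$ is
$$\ol A_{i,b}=X_{i,bq^{-1}}X_{i,bq}\prod_{k\sim i,\ n_k\geq n_i}X_{k,b}^{-1}\prod_{k\sim i,\ n_k<n_i}X_{k,b}^{-d}.$$
Weights, dominance and right-negativity are defined for monomials in the $X_{i,b}$ as above. Let
$$\K_i=\CC[X_{i,b}(1+\ol A_{i,bq}^{\,-1}),X_{k,b}^{\pm1}]_{k\neq i,\ b\in\CC^\times},\qquad \K=\bigcap_{i\in I}\K_i.$$
The next argument is that of \cite{FM}.

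\begin{lem}\label{dom}
A non-zero element of $\K$ contains a dominant monomial.
\end{lem}

\demo The algebra $\K_i$ is spanned by the elements $m\prod_b(1+\ol A_{i,bq}^{\,-1})^{p_b}$, where the exponents $p_b$ of the $X_{i,b}$ in $m$ are non-negative. In such an element all monomials other than $m$ have lower weight. So in an element of $\K_i$, a monomial of maximal weight has no negative power of an $X_{i,b}$. For an element of $\K$ this holds for every $i$. \qed

\begin{prop}\label{inK}
For every $\sigma$-module $W$ we have $\chi_q^{\rm tw}(W)\in\K$.
\end{prop}

\demo Fix $i\in I$. Let $U_i$ be generated by the $x_{j,r}^\pm$ with $j\in i$ and by all the $k_l^{\pm1},h_{l,r}$. The twining $q$-character makes sense for subquotients of $W$ with respect to $U_i$ and $\hs$, and it is additive. So consider a simple subquotient $L$.

Since $d$ is prime, Clifford theory leaves two cases. In the first, $L$ is a direct sum of $d$ simple $U_i$-modules permuted cyclically by $\hs$. Then all the traces vanish. In the second, $L$ is simple over $U_i$, and its highest monomial $m$ is $\sigma$-invariant.

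Consider the second case. The nodes of $i$ give $n_i$ commuting copies of $U_q(\widehat{\mathfrak{sl}}_2)$. By \cite[Section 3]{FM}, each $h_{l,r}$ is a linear combination of the $h_{j,r}$, $j\in i$, and of an element commuting with these copies. The latter acts on $L$ by a scalar. Hence $L$ is an outer tensor power $L_0^{\boxtimes n_i}$ of a simple $U_q(\widehat{\mathfrak{sl}}_2)$-module.

Write $\chi_q(L_0)=m_0F(A_b^{-1})$, where $m_0$ is the highest monomial and $F$ is a polynomial in the inverse root monomials of $U_q(\widehat{\mathfrak{sl}}_2)$. Then
$$\chi_q(L)=m\prod_{j\in i}F(A_{j,b}^{-1}).$$
The $A_{j,b}$ are algebraically independent. So an invariant monomial arises exactly when the same monomial of $F$ is taken in each factor. Its generalized eigenspace is $E^{\otimes n_i}$, where $E$ is a generalized eigenspace of $L_0$.

By Schur's lemma, $\hs$ is a scalar $\kappa$ times the cyclic permutation of the factors. This permutation has trace $\dim E$ on $E^{\otimes n_i}$. Therefore
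$$\chi_q^{\rm tw}(L)=\kappa\,\ol m\,F(\ol A_{i,b}^{\,-1}).$$

Finally, by \cite{FR}, $\chi_q(L_0)$ is a linear combination of elements $m'\prod_b(1+A_{bq}^{-1})^{p_b}$. Here $m'=\prod_bY_b^{p_b}$ is dominant and $m'/m_0$ is a product of $A_b^{-1}$. The substitution $m_0\mapsto\ol m$, $A_b\mapsto\ol A_{i,b}$ sends $m'$ to a monomial in which $X_{i,b}$ has exponent $p_b$. So it sends each of these elements into $\K_i$. \qed

\subsection{The twining formula} Define a ring morphism $\Pi$ by
$$\Pi(Z_{i,(\epsilon^pq^r)^{n_i}})=X_{i,q^r}.$$
It is well defined because $q$ is not a root of unity. It preserves weights and sends $B_{i,(\epsilon^pq^r)^{n_i}}$ to $\ol A_{i,q^r}$.

\begin{thm}\label{twining}
Choose $a$ so that $W_{i,s}(a)$ has the highest monomial $\prod_{j\in i}Y_{j,1}Y_{j,q^2}\cdots Y_{j,q^{2s-2}}$. Then
$$\chi_q^{\rm tw}(W_{i,s}(a))=\Pi(\chi_q^L(L_{i,s})).$$
Consequently, for $W$ and $M$ as in \eqref{chain} and for $\gamma\in P^\sigma$,
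\begin{equation}\label{trace}
\Tr(\hs|W_\gamma)=\dim M_\gamma.
\end{equation}
\end{thm}

\demo The two sides of the first identity lie in $\K$, by Proposition \ref{inK} and Theorem \ref{twKR}. Both contain $X_{i,1}X_{i,q^2}\cdots X_{i,q^{2s-2}}$ with coefficient $1$. Their other monomials are right-negative, by Lemma \ref{simple} and Theorem \ref{twKR}. So their difference has no dominant monomial, and it vanishes by Lemma \ref{dom}.

Passing to weights gives \eqref{trace} for $N=1$, as $\hs$ does not depend on the spectral parameter. The sum $\sum_{\gamma\in P^\sigma}\Tr(\hs|W_\gamma)e^\gamma$ is multiplicative on tensor products of $\sigma$-modules, which gives the general case. \qed

\subsection{Examples}\label{exa} Let $\g'=A_3$, and label the orbits $\{1,3\}$ and $\{2\}$ by $1$ and $2$. Up to a shift of the spectral parameter,
$$\chi_{q,t}(V_2)=Y_{2,1}+Y_{2,q^2}^{-1}Y_{1,q}^2+2\alpha\,Y_{1,q}Y_{1,q^3}^{-1}+Y_{2,q^2}Y_{1,q^3}^{-2}+Y_{2,q^4}^{-1}.$$
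At $t=\epsilon$ four terms remain, and they give the $4$-dimensional fundamental module of $U_q(D_3^{(2)})$.

In $V_2\otimes V_2$ the invariant monomials have total multiplicity $18$, whereas $\Tr\hs=16$. Indeed, the generalized eigenspace corresponding to $X_{1,q}X_{1,q^3}^{-1}$ has dimension $4$ and trace $2$. So the dual module cannot be found simply by counting invariant monomials.

For $\g=G_2$, the $\sigma$-fundamental modules have dimensions $29$ and $512$. The corresponding modules of $U_q(D_4^{(3)})$ have dimensions $8$ and $29$.

\section{Spectra of the Hamiltonians}\label{spectra}

We now relate the trace \eqref{trace} to $W(u)$. There are three steps.

{\it Step 1}: we construct an invariant linear form which does not vanish on any joint eigenvector.

{\it Step 2}: we construct positive Hermitian forms.

{\it Step 3}: we deduce that the Hamiltonians are diagonalizable for unitary values of the parameters.

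\subsection{Step 1} In this step $W$ is as in \eqref{chain} with all $s_k=1$, and we assume that it is simple. Let $\mathcal H$ be the algebra generated by the $h_{j,-r}$ with $j\in I'$ and $r>0$.

We use the following results. Let $\mathfrak L_\gamma\subset\mathfrak M_\gamma$ be the Lagrangian and the smooth quiver varieties attached to the highest weight of $W$ and to $\gamma\in P$. Let $\mathbb T$ be the product of a maximal torus of the framing group with the scaling group $\CC^\times$.

\medskip

(a) \cite{N1,VV} The Drinfeld polynomials of $W$ and the number $q$ define a point $x\in\mathbb T$. The standard module $\bigoplus_\gamma K^{\mathbb T}(\mathfrak L_\gamma)\otimes_{R(\mathbb T)}\CC_x$ is a tensor product, in a suitable order, of the corresponding fundamental modules. In our situation it is thus isomorphic to $W$.

(b) \cite{N1} The $h_{j,r}$ act by Adams operations of tautological bundles, combined by the quantum Cartan matrix, plus scalars. As this matrix is invertible, the image of $\mathcal H$ in $\operatorname{End}(W_\gamma)$ is the algebra of multiplications by tautological classes.

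(c) \cite[Section 7]{N1} The pairing $K^{\mathbb T}(\mathfrak M_\gamma)\times K^{\mathbb T}(\mathfrak L_\gamma)\to R(\mathbb T)$ given by $(E,F)\mapsto\chi(\mathfrak L_\gamma,E\otimes F)$ is a perfect pairing of free modules.

(d) \cite{MN} The $R(\mathbb T)$-algebra $K^{\mathbb T}(\mathfrak M_\gamma)$ is generated by tautological classes.

\begin{lem}\label{xi}
There are linear forms $\xi_\gamma\in W_\gamma^*$ such that $\xi_\gamma\circ\mathcal H=W_\gamma^*$ and $\xi_{\sigma(\gamma)}\circ\hs=\xi_\gamma$.
\end{lem}

\demo Let $\xi_\gamma$ be the Euler characteristic $F\mapsto\chi(\mathfrak L_\gamma,F)$, specialized at $x$. The first property follows from (b), (c) and (d).

A bipartite orientation of the diagram of $\g'$ is $\sigma$-invariant. Use it in the construction of the standard module, and identify the framing spaces along the orbits so that $\sigma(x)=x$. Relabelling the nodes gives isomorphisms $\mathfrak L_\gamma\to\mathfrak L_{\sigma(\gamma)}$. By transport of structure, the induced operator on $W$ conjugates each Drinfeld generator to its image under $\sigma$. It fixes the highest weight vector, which is the class of a point. So it equals $\hs$, and it preserves Euler characteristics. \qed

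\begin{prop}\label{cyclic}
For $u$ in a dense open subset of $T^\sigma$, the $\hs$-invariant form $\xi=\sum_\gamma\xi_\gamma$ satisfies $\xi\circ\B(u)=W^*$.
\end{prop}

\demo First we show that $\B(u)$ contains the projections onto the weight spaces. On $W_\gamma$ the constant term $t_V(0,u)$ is the scalar $\sum_\lambda\dim(V_\lambda)u^\lambda q^{-(\lambda,\gamma)}$. This is the character of $V$ evaluated at the point $uq^{-\gamma}\in T$. So it suffices that these points be pairwise non-conjugate under the Weyl group.

Suppose that $w(uq^{-\gamma})=uq^{-\gamma'}$ for all $u\in T^\sigma$. Comparing with $u=1$, we see that $w$ fixes $T^\sigma$ pointwise. This torus contains the image of the cocharacter $2\rho^\vee$, so $w=1$ and $\gamma=\gamma'$. Thus we only have to remove finitely many proper closed subsets of $T^\sigma$.

Next, let $\lambda_j$ be the lowest weight of $V_j$. Each coefficient of $u^{-\lambda_j}t_{V_j}(z,u)$ is a polynomial in the values of $u$ on the simple roots. For $u\in T^\sigma$ these values are constant on orbits. They give a surjective map $y:T^\sigma\to(\CC^\times)^I$.

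At $y=0$ only one term of the trace remains. It is the diagonal matrix element $D_j(z)$ of $\mathcal R_{V_j(z),W}$ at the lowest weight vector of $V_j$. In the factorization of $\mathcal R$ (see \cite{Da} and \cite[Section 3]{FR}), only the Cartan and imaginary factors contribute to this element. The lowest monomial of $V_j$ is the inverse of a variable $Y_{j^*,b}$, where $\lambda_j=-\omega_{j^*}$ \cite{FM}. Hence on $W_\gamma$
$$D_j(z)=q^{-(\lambda_j,\gamma)}\exp\Big(\sum_{r>0}c_{j,r}z^r\sum_{l\in I'}\widetilde C_{l,j^*}(q^r)h_{l,-r}\Big),$$
where $c_{j,r}\neq0$ and $\widetilde C$ is the inverse quantum Cartan matrix. So the coefficients of the $D_j(z)$ generate the image of $\mathcal H$ in $\operatorname{End}(W_\gamma)$.

By Lemma \ref{xi}, a basis of $W_\gamma^*$ is obtained by composing $\xi_\gamma$ with suitable products of these coefficients. Form the same products with the coefficients of the $u^{-\lambda_j}t_{V_j}(z,u)$. The determinant of the resulting linear forms is a polynomial in $y$ which does not vanish at $0$. It is therefore non-zero on a dense open subset of $T^\sigma$. \qed

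\subsection{Step 2} In Steps 2 and 3 we assume that $0<q<1$. Let $*$ be the antilinear anti-involution of $U$ given by
$$k_j^*=k_j,\qquad e_j^*=qk_jf_j,\qquad f_j^*=q^{-1}e_jk_j^{-1}.$$
It commutes with $\Delta$. A sesquilinear form is {\em invariant} if $(xv,w)=(v,x^*w)$. A module is {\em unitary} if it has a positive definite invariant Hermitian form. Tensor products of unitary modules are unitary, and so is $V(a)$ if $V$ is unitary and $|a|=1$.

\begin{lem}\label{fund}
The modules $V_j$ are unitary.
\end{lem}

\demo For indeterminate $q$, the module $V_j$ has a $\ZZ[q^{\pm1}]$-lattice with a $\ZZ[q^{\pm1}]$-valued symmetric form, for which $k_l$ is self-adjoint and the adjoint of $e_l$ is $q^{-1}k_l^{-1}f_l$. This form is positive definite for small $q>0$ (\cite{VV,N3}, see also \cite[Section 2]{OS}).

The dimension of a fundamental module is the same for all $q$ which are not roots of unity \cite{N1}. So each specialization with $0<q<1$ is simple, and its form is non-degenerate. By continuity it is positive definite. Multiply it by $q^{(\mu,\mu)}$ on the weight space of weight $\mu$. The Hermitian extension of the new form is invariant. \qed

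\medskip

The next lemma is needed only for part (1) of Theorem \ref{main}. Its proof adapts the complementary series argument used by Tadi\'c \cite{T} for Speh representations.

\begin{lem}\label{unit}
The modules $V_{j,s}$ are unitary.
\end{lem}

\demo If $V$ is unitary and $\tau>0$, its form is an invariant pairing between $V(\tau)$ and $V(\tau^{-1})$. So \eqref{fusion} is paired with the product of the same factors in the opposite order. Hence $V_{j,s}$ has a non-degenerate invariant form. On a simple module such a form is unique, and Hermitian, once the highest weight vector is given norm $1$. We prove positivity by induction on $s$, starting from $s=0,1$.

Let $E_\tau=V_{j,s}(\tau)\otimes V_{j,s}(\tau^{-1})$, with highest weight vector $v$. For $q<\tau\leq1$ this module is simple. If $\tau^2\in\{1,q\}$, this is Lemma \ref{simple}. Otherwise the two $q$-characters involve disjoint sets of variables, so their product has only one dominant monomial.

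Thus there is a unique isomorphism $E_\tau\to E_{\tau^{-1}}$ fixing $v$. As the unique solution of a linear system, it is continuous in $\tau$. Together with the pairing between $E_\tau$ and $E_{\tau^{-1}}$, it gives a continuous family of non-degenerate invariant Hermitian forms on the $E_\tau$. The form is positive at $\tau=1$, hence on the whole interval.

Let $\varphi_\tau(x)$ be the coefficient of $v$ in $xv$. It is a Laurent polynomial in $\tau$, and $\varphi_\tau(x^*x)=(xv,xv)\geq0$ for $q<\tau\leq1$. So $\varphi_q(x^*x)\geq0$ for all $x\in U$.

The simple module $V_{j,s+1}\otimes V_{j,s-1}$ has the same highest monomial as $E_q$. It is therefore a subquotient of $E_q$, with the same matrix coefficient $\varphi_q$. Its non-degenerate product form thus satisfies $(xv,xv)=\varphi_q(x^*x)\geq0$, and so is positive definite. Restrict it to the tensor product of $V_{j,s+1}$ with the highest weight line of $V_{j,s-1}$. \qed

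\subsection{Step 3}

\begin{prop}\label{normal}
Let $W$ be as in \eqref{chain} with all $|a_k|=1$, and let $u$ lie in the maximal compact subgroup of $T$. Then $\B(u)$ is diagonalizable on $W$.
\end{prop}

\demo Let $V=V_j$, and let $E$ be one of the KR factors of $W$. We use two standard facts (see \cite[Chapter 9]{EFK}). The module $V(z)\otimes E$ is simple for all but finitely many $z$. Also, $\mathcal R_{V(z),E}$ is an invertible scalar series times a rational function $R_E(z)$ which fixes the product of the highest weight vectors.

For generic $z$ with $|z|=1$, the composition of $R_E(z)$ with the flip is an isomorphism $V(z)\otimes E\to E\otimes V(z)$ of simple unitary modules. It preserves the norm of the highest weight vector, so it is an isometry. Multiplying over the factors of $W$, we obtain
$$\mathcal R_{V(z),W}=f(z)R(z),$$
where $f(z)$ is an invertible scalar series, and $R(z)$ is rational and unitary for generic $|z|=1$. For such $z$,
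\begin{equation}\label{adj}
\Tr_V\big((u\otimes1)R(z)\big)^*=\Tr_V\big((u^{-1}\otimes1)R(z)^{-1}\big).
\end{equation}

We have $\mathcal R^{-1}=(S\otimes1)(\mathcal R)$, where $S$ is the antipode. So the Taylor series of the right hand side of \eqref{adj} is $f(z)t_{V^*}(z,u)$. A rational function whose Taylor coefficients lie in a subspace takes its values in that subspace. Hence \eqref{adj} lies in $\B(u)$.

The classes of the $V_j(a)$ generate the Grothendieck ring. So the operators $\Tr_V((u\otimes1)R(z))$, for $V=V_j$ and generic $|z|=1$, generate $\B(u)$. This commutative algebra is therefore closed under adjoints, and hence diagonalizable. \qed

\subsection{Proof of Theorem \ref{main}} The modules $V_{j,s}$ and their $R$-matrices are defined over $\mathbb Q(q^{1/n})$ for some $n$. If $q$ is transcendental, an automorphism of $\CC$ sends $q^{1/n}$ into the interval $(0,1)$. So we may assume that $0<q<1$.

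\medskip

(1) Let $|a_k|=1$ for all $k$, and let $u$ lie in the maximal compact subgroup of $T^\sigma$. Fix $\gamma\in P^\sigma$. By Proposition \ref{normal}, $W_\gamma$ is the direct sum of the joint eigenspaces of $\B(u)$. By \eqref{equiv}, $\hs$ permutes them. It preserves exactly those on which $t_V=t_{V^\sigma}$ for all $V$, and their sum is $W(u)_\gamma$. Using \eqref{trace}, we get
$$\dim M_\gamma=\Tr(\hs|W_\gamma)=\Tr(\hs|W(u)_\gamma)\leq\dim W(u)_\gamma.$$

The coefficients of the transfer-matrices are regular functions of $(\mathbf a,u)$, and $W(u)_\gamma$ is a common kernel of such operators. So the inequality $\dim M_\gamma\leq\dim W(u)_\gamma$ defines a closed subset of $(\CC^\times)^N\times T^\sigma$. This subset contains the maximal compact subgroup, which is Zariski dense. Hence the inequality holds everywhere.

As $\B(u)$ is commutative, it preserves a complete flag in $W(u)_\gamma$. For each $\gamma$ we take the term of dimension $\dim M_\gamma$.

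\medskip

(2) Consider the pairs $(\mathbf a,u)\in(\CC^\times)^N\times T^\sigma$ for which $W$ is simple and $\B(u)$ has simple spectrum. The first condition is open. So is the second, since it says that some polynomial in the coefficients of the transfer-matrices has distinct eigenvalues. Let $\Omega$ be the projection of this set to $(\CC^\times)^N$. It is open.

Let $|a_k|=1$ for all $k$. In a suitable order, the tensor product of the fundamental factors of $W$ is generated by its highest weight vector \cite{K,VV}. By Lemma \ref{fund} it is semisimple, so it is simple. Hence $W$ is simple.

By density, we can choose $u$ in the compact subgroup of $T^\sigma$ for which Proposition \ref{cyclic} holds. Then $\xi$ does not vanish on any joint eigenvector $w$: otherwise $\xi\circ\B(u)=W^*$ would vanish on $w$. So the joint eigenspaces are lines. By Proposition \ref{normal} they span $W$. Thus $\mathbf a\in\Omega$.

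Now let $\mathbf a\in\Omega$ be arbitrary. For generic $u\in T^\sigma$ the spectrum is simple and Proposition \ref{cyclic} holds. Each eigenline then contains a unique vector $w$ with $\xi(w)=1$. These vectors form a basis of weight vectors.

The operator $\hs$ permutes the eigenlines and preserves $\xi$, so it {\em permutes this basis}. The subspace $W(u)$ is $\B(u)$-stable, so it is spanned by basis vectors. By \eqref{equiv}, these are exactly the vectors fixed by $\hs$. They have invariant weights, and for $\gamma\in P^\sigma$ their number in $W_\gamma$ is $\Tr(\hs|W_\gamma)$. By \eqref{trace}, this equals $\dim M_\gamma$. \qed

\begin{rem}\label{Q}
In the situation of part (2), $W(u)$ is also the subspace on which $Q_j^\pm(z,u)=Q_{\sigma(j)}^\pm(z,u)$ for all $j$, where the $Q_j^\pm$ are the $Q$-operators of \cite{FH2,FHR}. Indeed, these operators commute with $\B(u)$, so they are diagonal in our basis. They are permuted by conjugation with $\hs$, so the equalities hold on the fixed vectors. Conversely, the generalized Baxter relations \cite{FH2} express the eigenvalue of $t_V$ through those of the $Q_j^+$, by a substitution in $\chi_q(V)$. Since $\chi_q(V^\sigma)=\sigma(\chi_q(V))$, the equalities for the $Q_j^+$ on an eigenvector imply $t_V=t_{V^\sigma}$ on it.
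\end{rem}

\subsection{Additional comments}\label{comments} Theorem \ref{main} determines the spaces of states of the homogeneous folded chains of any length $N$. For $\g=B_\ell$, the chain of vector representations of $U_q(D_{\ell+1}^{(1)})$ has $(2\ell)^N$ folded states. They have the weights of the chain of vector representations of $U_q(A_{2\ell-1}^{(2)})$. For $\g=C_\ell$, the chain built on $\Lambda^\ell\CC^{2\ell}$ has $2^{\ell N}$ folded states, with the weights of the chain of spin representations of $U_q(D_{\ell+1}^{(2)})$.

By \cite{FHR}, the eigenvalues of the $Q$-operators on $W(u)$ solve the folded $QQ$-system. By Remark \ref{Q}, in the situation of part (2) distinct eigenlines have distinct $Q$-eigenvalues. So there are exactly $\dim M_\gamma$ joint eigenvalues of the $Q$-operators on $W(u)_\gamma$. We do not claim that they are non-degenerate in the sense of \cite{FKSZ}, or that they exhaust the solutions.

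Conjecture \ref{conj} remains open for Drinfeld polynomials outside the set given by part (2). For a simple tensor product \eqref{chain} with arbitrary $s_k$ and $a_k$, part (1) gives a subspace satisfying (i) with the module $M$. We have not proved (ii) for it. For general simple modules we do not know whether the traces $\Tr(\hs|W_\gamma)$ form the character of a $U_q({}^L\ghat)$-module.

\end{document}
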